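\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Exceptional sets in substitution systems]{Exceptional Sets in Substitution Systems and Linearly Recurrent Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and Park proved that a restrictive tight map, such as the Chacon transformation, is mixing outside a set of times \(J\) with \(|J\cap[0,n]|\le(\log n)^{h(n)}\), where \(h\) may diverge arbitrarily slowly. We prove the same bound for every weakly mixing primitive substitution whose Perron eigenvalue is neither a Pisot nor a Salem number. The earlier bound for such systems, available under further hypotheses on the matrix, was \(n(\log n)^{-\gamma}\). More generally, we show that for linearly recurrent subshifts a scale-invariant form of the bound is equivalent to uniform ergodicity of the powers of the shift. This criterion also covers the maps of Park and Park and the linearly recurrent interval exchanges of type W. The bound is optimal for all these systems.
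\end{abstract}
\maketitle

\section{Introduction}

Let \((X,\mathscr B,\mu,T)\) be an invertible probability-preserving system. A set \(J\subseteq\N\) is \emph{exceptional} for a pair \(A,B\in\mathscr B\) if
\[
\mu(A\cap T^{-n}B)\longrightarrow\mu(A)\mu(B)\qquad(n\to\infty,\ n\notin J),
\]
and it is \emph{exceptional for \(\mathscr B\)} if this holds for all pairs. Mixing says that the empty set is exceptional. Weak mixing says that some set of density zero is. The least possible growth of \(J\) therefore measures how far a weakly mixing system is from mixing.

Park and Park \cite[Theorem 1.2]{PP} determined this growth for \emph{restrictive tight maps}. These are rank-one maps built by repeating one cutting and stacking pattern, with no spacers over the last subcolumn and with gcd conditions on the other spacers. For every increasing \(h\to\infty\) they found a set \(J\), exceptional for \(\mathscr B\), with
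\begin{equation}\label{eq:bound}
|J\cap[0,n]|\le(\log n)^{h(n)}\qquad\text{for all sufficiently large }n.
\end{equation}
Their proof uses explicit recursions for the distributions of return times, which come from the rank-one structure. In \cite[Section 6.4]{PP} they ask for better bounds in other weakly mixing systems, among them primitive substitutions and interval exchanges. This leads to two questions.
\begin{enumerate}
\item Does \eqref{eq:bound} hold for self-similar systems with any number of towers?
\item Which property of a system is responsible for \eqref{eq:bound}?
\end{enumerate}

\subsection{Main results}

Write \(Uf=f\circ T\). Our main theorem answers the first question for a large class of substitutions.

\begin{theorem}\label{thm:main}
Let \((X,\mathscr B,\mu,T)\) be the system of a primitive aperiodic substitution. Suppose that the Perron eigenvalue \(\theta\) of its matrix has a Galois conjugate \(\theta_2\ne\theta\) with \(|\theta_2|>1\); that is, \(\theta\) is neither a Pisot nor a Salem number. Let \(h:\N\to\mathbb R_{>0}\) tend to infinity.

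If \(T\) is weakly mixing, then some set \(J\) satisfying \eqref{eq:bound} is exceptional for \(\mathscr B\). In general, there is a set \(J\) satisfying \eqref{eq:bound} such that \(\langle U^nf,g\rangle\to0\) as \(n\to\infty\), \(n\notin J\), for all \(f,g\in L^2(\mu)\) orthogonal to the eigenfunctions.
\end{theorem}

The characteristic polynomial may be reducible and may have roots of modulus one. The theorem applies, for instance, to \(0\mapsto0111\), \(1\mapsto0\), and to self-similar interval exchanges whose dilatation is neither Pisot nor Salem.

For the second question we need two definitions. Call \(T\) \emph{uniformly totally ergodic} if
\[
\lim_{Q\to\infty}\ \sup_{m\ge1}\ \Bigl\|\frac1Q\sum_{q=0}^{Q-1}U^{qm}f\Bigr\|_2=0
\qquad\text{for every }f\in L^2(\mu)\text{ of mean zero.}
\]
Call \(E\subseteq\Z\) \emph{thin} if there is \(C\) such that, for all \(1\le M\le N\), every \(M\)-separated subset of \(E\) inside an interval of length \(N\) has at most \((2+\log_2(N/M))^C\) elements.

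\begin{theorem}\label{thm:criterion}
For an infinite linearly recurrent subshift the following are equivalent.
\begin{enumerate}
\item[(a)] \(T\) is uniformly totally ergodic.
\item[(b)] For all \(A,B\in\mathscr B\) and \(\tau>0\), the set \(\{n\in\Z:|\mu(A\cap T^{-n}B)-\mu(A)\mu(B)|>\tau\}\) is thin.
\end{enumerate}
If they hold, then for every \(h\to\infty\) some set satisfying \eqref{eq:bound} is exceptional for \(\mathscr B\).
\end{theorem}

The weakly mixing systems in Theorem~\ref{thm:main} satisfy (a) and (b). So do the following ones.

\begin{corollary}\label{cor:examples}
The conditions of Theorem~\ref{thm:criterion} hold for
\begin{enumerate}
\item every weakly mixing tight map with no spacers over the last subcolumn;
\item every linearly recurrent interval exchange that satisfies Keane's condition and has a permutation of type W.
\end{enumerate}
\end{corollary}

Part (1) contains \cite[Theorem 1.2]{PP}, since restrictive tight maps are weakly mixing. None of these upper bounds can be improved.

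\begin{theorem}\label{thm:lower}
For every infinite linearly recurrent subshift and every \(t>0\) there is a cylinder \(A\) such that every exceptional set \(J\) for \((A,A)\) satisfies \(|J\cap[0,n]|\ge(\log n)^t\) for all sufficiently large \(n\).
\end{theorem}

We do not decide \eqref{eq:bound} for every weakly mixing primitive substitution. When \(\theta\) is a Pisot or Salem number, we prove it only under the additional hypothesis of Lemma~\ref{lem:const}.

\subsection{Related work}

Substitution systems and linearly recurrent subshifts are never mixing \cite{DK,CDHM}. Bufetov, Marshall-Maldonado and Solomyak \cite{BMS} proved a Ces\`aro rate \((\log N)^{-\gamma}\) for weakly mixing primitive substitutions whose matrix is irreducible over \(\mathbb Q\) and has no eigenvalue of modulus one. Park and Park deduced exceptional sets of size \(o(n(\log n)^{-\gamma'})\), \(\gamma'<\gamma\), for regular observables \cite[Section 6.2]{PP}. To our knowledge this is the best published bound. All these substitutions fall under Theorem~\ref{thm:main}. For Salem substitutions no polynomial Ces\`aro rate holds; see \cite{BMS,MS}.

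The weak limits of the powers of the Chacon transformation were described in \cite{JPRR}, and Moll \cite{Moll} estimated its rate of weak mixing. Robertson \cite{Rob} proved that the interval exchanges in Corollary~\ref{cor:examples}(2) are mildly mixing, which is weaker than (a). Uniform ergodicity of powers is familiar from the theory of staircase transformations \cite{CS}. Fourier decay outside a sparse set of frequencies was studied for self-similar measures by Tsujii \cite{Tsujii}.

Several of our steps adapt known arguments. Lemma~\ref{lem:FW} is an \(L^2\) relative of the periodicity theorem of Fine and Wilf \cite{FW}. Lemma~\ref{lem:damp} is a form of the product estimate of Bufetov and Solomyak \cite{BS}. Digit expansions combined with Liouville's inequality appear in \cite{BS,BMS}, and Lemma~\ref{lem:shadow} is close to the gap lemma of \cite[Section 3]{BMS}. Counting sparse digit patterns, as in Lemma~\ref{lem:few}, is the Erd\H os--Kahane method \cite{PSS}. Theorem~\ref{thm:lower} extends the lower bound of \cite[Theorem 1.4]{PP} to linearly recurrent subshifts, by iterating the non-mixing argument of \cite{DK,CDHM}.

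\subsection{Main Ideas and Outline of Paper}

Let \(\omega\) be a random frequency whose law is a spectral measure \(\sigma\). We reveal \(\omega\) one dyadic scale at a time and follow the conditional expectation of \(e^{2\pi in\omega}\). This is a bounded martingale, so it moves appreciably at only boundedly many scales. Suppose that \(n\) and \(n'\) are times of large correlation, and that neither martingale moves at the scale of \(m=n'-n\). Then \(e^{2\pi im\omega}\) is nearly constant under many of the conditional laws. Linear recurrence turns this approximate period into the statement that \(t\omega\) is nearly an integer for every return time \(t\) of size comparable to \(m\). If that event is unlikely at every scale, one of the two martingales must move. Section~\ref{sec:thin} shows that this forces the times of large correlation to form a thin set, and Section~\ref{sec:LR} carries out the martingale argument.

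For a substitution, the unlikely event is a long gap in a digit expansion of \(\omega\). Individual frequencies do have long gaps, so in Section~\ref{sec:subst} we estimate their probability. Two facts are played against each other. First, a long gap is almost always preceded by a much longer stretch with few nonzero digits. Second, nonzero digits multiply in expectation as the scale is refined, so such a stretch contains only boundedly many clusters of them on average. Hence a long gap is almost always preceded by a longer one. Iterating, we find that \(\omega\) lies very close to a fixed finite set.

Section~\ref{sec:proofs} proves the three theorems. Section~\ref{sec:appl} contains applications and questions.

\subsection{Definitions and Notation}

We write \(\T=\mathbb R/\Z\), \(e(y)=e^{2\pi iy}\), and \(\|y\|\) for the distance from \(y\) to \(\Z\). For a measure \(\nu\) on \(\T\) put \(\widehat\nu(n)=\int e(n\omega)\,d\nu\). The spectral measure \(\sigma_f\) is defined by \(\widehat\sigma_f(n)=\langle U^nf,f\rangle\). A function on a subshift is \emph{local} if it depends on finitely many coordinates.

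An infinite subshift is \emph{linearly recurrent} if, for some integer \(K\),
\begin{itemize}
\item[(L1)] every word of length \(n\) of the subshift occurs in each of its words of length \(Kn\).
\end{itemize}
Such a subshift is uniquely ergodic \cite{Dur}. After enlarging \(K\), we also have \cite[Theorem 24]{DHS}:
\begin{itemize}
\item[(L2)] two occurrences of a word of length \(n\) are at least \(n/K\) apart.
\end{itemize}
Thus \(1/(Kn)\le\mu[w]\le K/n\) when \(|w|=n\). Subshifts of primitive aperiodic substitutions are linearly recurrent \cite[Proposition 25]{DHS}.

An integer \(t\ge1\) is an \emph{\(m\)-return time} if some word of length \(t+3m\) of the subshift begins and ends with the same word of length \(3m\). By (L1) and (L2) there is always one in \([3m/K,3Km]\). Let \(\cR_\kappa(m)\) be the set of sums of at most \(\kappa\) terms \(\pm t\), where each \(t\) is an \(m\)-return time and \(t\le\kappa m\).

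The letters \(C,c\) denote positive constants that may change from line to line. They may depend on the system, on \(\kappa\) and on the observable under discussion.

\section{Thin Sets and Exceptional Sets}\label{sec:thin}

Subsets and finite unions of thin sets are thin. Put \(E_{f,g}(\tau)=\{n\in\Z:|\langle U^nf,g\rangle|>\tau\}\). The first lemma is the usual diagonal argument; compare \cite[Section 2.2]{PP}.

\begin{lemma}\label{lem:diag}
Let \(\mathcal H\) be a separable closed subspace of \(L^2(\mu)\). Suppose that \(E_{f,f}(\tau)\) is thin for all \(\tau>0\) and all \(f\) in a dense linear subspace of \(\mathcal H\). Then \(E_{f,g}(\tau)\) is thin for all \(f,g\in\mathcal H\) and \(\tau>0\). Moreover, for every \(h\to\infty\) there is \(J\) satisfying \eqref{eq:bound} such that \(\langle U^nf,g\rangle\to0\) outside \(J\) for all \(f,g\in\mathcal H\).
\end{lemma}

\begin{proof}
The first assertion follows by polarization and approximation. Let \((f_i)\) be dense in \(\mathcal H\). The sets \(E_i=\bigcup_{p,q\le i}E_{f_p,f_q}(1/i)\) are thin and increase with \(i\). Choose \(N_1<N_2<\cdots\) with \(|E_i\cap[0,n]|\le(\log n)^{h(n)}\) for \(n\ge N_i\), and let \(J=\bigcup_iE_i\cap[N_i,N_{i+1})\). For \(N_i\le n<N_{i+1}\) we have \(J\cap[0,n]\subseteq E_i\), and \(n\notin J\) implies \(n\notin E_i\). This gives \eqref{eq:bound}, and convergence for all pairs \((f_p,f_q)\), hence for all pairs in \(\mathcal H\).
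\end{proof}

\begin{lemma}\label{lem:count}
Let \(E\subseteq\Z\) and \(s,j_0\in\N\). Suppose that each \(n\in E\) is assigned a set \(S(n)\) of at most \(s\) integers, and that
\[
n,n'\in E,\quad 2^j\le|n-n'|<2^{j+1},\quad j\ge j_0\quad\Longrightarrow\quad j\in S(n)\cup S(n').
\]
Then \(E\) is thin.
\end{lemma}

\begin{proof}
A set of integers whose mutual distances lie in at most \(s\) of the ranges \([2^j,2^{j+1})\) has at most \(2^s\) elements. Indeed, if \(j\) is the largest index that occurs, the set splits into two parts of diameter less than \(2^j\), and we use induction on \(s\).

An \(M\)-separated subset of \(E\) in an interval of length \(N\) splits into at most \(2^{j_0}\) subsets that are also \(2^{j_0}\)-separated. Within each, only indices in \(I=[\lfloor\log_2M\rfloor,\log_2N]\) occur. By the first paragraph, at most \(2^s\) of its elements have the same set \(S(n)\cap I\). There are at most \((3+\log_2(N/M))^s\) possibilities for \(S(n)\cap I\).
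\end{proof}

\section{Linearly Recurrent Subshifts}\label{sec:LR}

In this section \(X\) is an infinite linearly recurrent subshift, \(f\) is a local function with \(\|f\|_2=1\), and \(\sigma=\sigma_f\). Replacing \(f\) by a shift of itself, we assume that it depends on the coordinates in \([0,\ell)\).

\subsection{A periodicity inequality}

\begin{lemma}\label{lem:FW}
Let \(m\ge\ell\), \(v\in\cR_\kappa(m)\) and \(\lambda\in\mathbb C\). For every nonnegative trigonometric polynomial \(\Phi\) of degree at most \(m\),
\[
\int\|v\omega\|^2\,\Phi(\omega)\,d\sigma(\omega)\le C\int|e(m\omega)-\lambda|^2\,\Phi(\omega)\,d\sigma(\omega),
\]
where \(C\) depends only on \(K\) and \(\kappa\).
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that \(v=t\le\kappa m\) is an \(m\)-return time. Moving \(\lambda\) to a nearest point of the unit circle at most doubles \(|e(m\omega)-\lambda|\), so we may also assume \(|\lambda|=1\).

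By the Fej\'er--Riesz theorem, \(\Phi(\omega)=|\sum_{i=0}^m\phi_ie(i\omega)|^2\). The function \(F=\sum_i\phi_iU^if\) depends only on the coordinates in \([0,2m)\). Put \(G=U^tF-F\) and \(V=\bar\lambda U^m\).

Let \(W\) be a word of length \(t+3m\) as in the definition of a return time. In any \(x\in X\) it occurs at some position \(0\le p\le K(\kappa+3)m\). Then \(G(T^ix)=0\) for \(p\le i\le p+m\). Hence \(V^qG(x)=0\) for some \(0\le q\le q_0:=\lceil K(\kappa+3)\rceil+1\). Telescoping gives the pointwise bound \(|G|\le\sum_{i<q_0}|V^i(G-VG)|\). Therefore
\[
\|G\|_2\le q_0\|G-VG\|_2\le2q_0\|F-VF\|_2 .
\]
Finally, \(\|G\|_2^2=\int|e(t\omega)-1|^2\Phi\,d\sigma\) and \(\|F-VF\|_2^2=\int|e(m\omega)-\lambda|^2\Phi\,d\sigma\), while \(\|y\|\le|e(y)-1|\).
\end{proof}

\subsection{Counting large correlations}

\begin{proposition}\label{prop:thin}
Let \(\nu=\psi\sigma\) with \(0\le\psi\le1\). Suppose that for some \(\kappa\) and every \(m\) we are given a nonempty set \(V_m\subseteq\cR_\kappa(m)\) of at most \(\kappa\) integers, and that \(\Delta_m(\omega)=\max_{v\in V_m}\|v\omega\|\) satisfies
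\begin{equation}\label{eq:hyp}
\lim_{\delta\to0}\ \limsup_{m\to\infty}\ \nu\{\Delta_m\le\delta\}=0 .
\end{equation}
Then \(E=\{n:|\widehat\nu(n)|>\tau\}\) is thin for every \(\tau>0\).
\end{proposition}

\begin{proof}
\emph{Step 1: the martingales.} Let \(\omega,Z_0,Z_1,\dots\) be independent \(\T\)-valued random variables. The law of \(\omega\) is \(\sigma\). The density of \(Z_i\) is a Jackson kernel: a nonnegative trigonometric polynomial of degree at most \(2^i\), with \(\E\|Z_i\|^2\le C4^{-i}\). Put
\[
Y_j=\omega+\sum_{i\ge j}Z_i .
\]
Then \(\E\|Y_j-\omega\|^2\le C4^{-j}\), and the density \(\Phi_j\) of \(Y_j-\omega\) is a nonnegative trigonometric polynomial of degree at most \(2^j\).

Let \(\cG_j\) be the \(\sigma\)-algebra generated by \(Y_0,\dots,Y_j\). It is also generated by \(Y_j\) and \(Z_0,\dots,Z_{j-1}\), and the latter variables are independent of \((\omega,Y_j)\). So the conditional law of \(\omega\) given \(\cG_j\) is proportional to \(\Phi_j(Y_j-\omega)\,d\sigma(\omega)\). Define
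\[
M_j(n)=\E[\psi(\omega)e(n\omega)\mid\cG_j].
\]
This is a martingale in \(j\), bounded by \(1\), with mean \(\widehat\nu(n)\). For \(L\in\N\) and \(\eta>0\), to be chosen below, let
\[
S(n)=\{j\ge0:\|M_{j+L}(n)-M_j(n)\|_2>\eta\}.
\]
Martingale increments are orthogonal, so \(|S(n)|\le L/\eta^2\).

\emph{Step 2: two times of large correlation.} Let \(n,n'\in E\) and \(m=n'-n\in[2^j,2^{j+1})\), with \(2^j\ge\ell\). Suppose that \(j\notin S(n)\cup S(n')\). We have \(\|e(m\omega)-e(mY_{j+L})\|_2\le C2^{-L}\), and \(Y_{j+L}\) is \(\cG_{j+L}\)-measurable. Hence
\[
\|M_{j+L}(n')-e(m\omega)M_{j+L}(n)\|_2\le C2^{-L}.
\]
Writing \(\xi=M_j(n)\) and \(\xi'=M_j(n')\), we get
\[
\|e(m\omega)\xi-\xi'\|_2\le\epsilon:=2\eta+C2^{-L}.
\]
On \(\{\xi\ne0\}\), apply Lemma~\ref{lem:FW} to the conditional law given \(\cG_j\), with \(\lambda=\xi'/\xi\). Multiply by \(|\xi|^2\), sum over \(v\in V_m\) and take expectations. This gives \(\E[|\xi|^2\Delta_m(\omega)^2]\le C\epsilon^2\). Thus, for every \(\delta>0\),
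\[
\tau^2<\E|\xi|^2=\E[\psi(\omega)e(n\omega)\bar\xi\,]\le\E[\psi(\omega)|\xi|]\le\nu\{\Delta_m\le\delta\}+C\epsilon/\delta .
\]
By \eqref{eq:hyp}, choose \(\delta\) and \(j_0\) so that the first term on the right is at most \(\tau^2/2\) for \(m\ge2^{j_0}\). Then choose \(L\) and \(\eta\) so that the second is at most \(\tau^2/2\). For \(j\ge j_0\) we have a contradiction. Lemma~\ref{lem:count} now applies.
\end{proof}

\section{Substitutions}\label{sec:subst}

Let \(\zeta\) be a substitution as in Theorem~\ref{thm:main}, and keep \(f\) and \(\sigma\) from Section~\ref{sec:LR}. Let \(p(x)=\sum_{s=0}^dp_sx^s\) be the minimal polynomial of \(\theta\), and put \(p_*=\sum|p_s|\). Its roots are \(\theta_1=\theta,\theta_2,\dots,\theta_d\), with \(|\theta_s|<\theta\) for \(s\ge2\) and \(|\theta_2|>1\). For \(\beta\in\mathbb Q(\theta)\), we write \(\beta_s\) for the corresponding conjugates.

A sequence is \emph{recurrent} if it satisfies \(\sum_sp_sy_{i+s}=0\) wherever this makes sense. By the Vandermonde determinant, a recurrent sequence has the form \(y_i=\sum_sc_s\theta_s^i\), where
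\begin{equation}\label{eq:vdm}
|c_s\theta_s^i|\le C\max(|y_i|,\dots,|y_{i+d-1}|).
\end{equation}
If \(y_0,\dots,y_{d-1}\) are integers, then \(y_i=\Tr(\beta\theta^i)\) for some \(\beta\in\mathbb Q(\theta)\) whose denominator is bounded in terms of \(\theta\).

\subsection{The digit expansion}

\begin{lemma}\label{lem:u}
There are \(\kappa\) and a recurrent integer sequence \(u_j=\Tr(\gamma\theta^j)\), \(\gamma\ne0\), such that \(u_j,\dots,u_{j+d-1}\in\cR_\kappa(m)\) whenever \(\theta^j/2\le m\le\theta^{j+1}\).
\end{lemma}

\begin{proof}
Choose a letter \(b\) and a word \(w\) beginning with \(b\) such that \(wb\) occurs in \(X\). The word \(\zeta^j(wb)\) begins and ends with \(\zeta^j(b)\). So \(t_j=|\zeta^j(w)|\) is an \(m\)-return time whenever \(3m\le|\zeta^j(b)|\). By the Perron--Frobenius theorem, \(t_j/\theta^j\) has a positive limit, and there is \(j_1\) with \(|\zeta^{j+j_1}(b)|\ge3\theta^{j+1}\) for all \(j\ge0\).

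Write the characteristic polynomial of the substitution matrix as \(p(x)q(x)\), where \(q(x)=\sum q_ix^i\in\Z[x]\). Put \(u_j=\sum_iq_it_{j+j_1+i}\). This sequence is recurrent by the Cayley--Hamilton theorem. Since \(\theta\) is a simple eigenvalue, \(q(\theta)\ne0\), and so \(u_j/\theta^j\) has a nonzero limit.
\end{proof}

Write \(u_i\omega=z_i(\omega)+\varepsilon_i(\omega)\) with \(z_i(\omega)\in\Z\) and \(-\frac12\le\varepsilon_i(\omega)<\frac12\). The \emph{digits} of \(\omega\), and its \emph{energy} on a set of indices \(I\), are
\[
a_i(\omega)=\sum_{s=0}^dp_s\varepsilon_{i+s}(\omega)=-\sum_{s=0}^dp_sz_{i+s}(\omega),
\qquad
\cE_I(\omega)=\sum_{i\in I}\|u_i\omega\|^2 .
\]
Both depend only on \(\omega\) modulo \(1\). The digits are integers of modulus at most \(p_*\), and
\begin{equation}\label{eq:digit}
a_i(\omega)\ne0\quad\Longrightarrow\quad\max_{0\le s\le d}\|u_{i+s}\omega\|\ge1/p_* .
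\end{equation}
Let \(\Omega(k,L)\) be the set of \(\omega\in\T\) whose digits vanish on \([k,k+L]\). The rest of this section proves the following.

\begin{proposition}\label{prop:gaps}
If \(\nu\le\sigma\) has no atoms, then \(\sup_{k\ge L}\nu(\Omega(k,L))\to0\) as \(L\to\infty\).
\end{proposition}

\subsection{Properties of the digits}

We first show that energy spreads the spectral measure. Put
\[
P_j(y)=\frac1{1+\theta^{2j}\|y\|^2},\qquad\rho_j(\omega)=\int P_j(x-\omega)\,d\sigma(x).
\]

\begin{lemma}\label{lem:damp}
For all large \(j\) and all \(\omega\), we have \(\rho_j(\omega)-\rho_{j+1}(\omega)\ge c\|u_j\omega\|^2\rho_j(\omega)\).
\end{lemma}

\begin{proof}
Let \(m=\lfloor\theta^j\rfloor\). The trigonometric polynomial
\[
\Phi(y)=m^{-3}\sum_{N=1}^m\frac{\sin^2(\pi Ny)}{\sin^2(\pi y)}
\]
has degree less than \(m\), and \(cP_j\le\Phi\le CP_j\). Put \(g(y)=\min(1,\theta^{2j}\|y\|^2)\). Lemma~\ref{lem:FW}, with weight \(\Phi(\cdot-\omega)\) and \(\lambda=e(m\omega)\), gives
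\[
\int\|u_jx\|^2P_j(x-\omega)\,d\sigma(x)\le C\int(gP_j)(x-\omega)\,d\sigma(x).
\]
Now use \(\|u_j\omega\|^2\le2\|u_jx\|^2+Cg(x-\omega)\) and \(gP_j\le C(P_j-P_{j+1})\).
\end{proof}

The next two lemmas are the only places where \(|\theta_2|>1\) is used. We fix a large integer \(\Lambda\), and then a large integer \(r_0\), so that both of them hold.

\begin{lemma}\label{lem:sep}
Let \(r\ge r_0\) and \(j\ge\Lambda r\). If \(\|\omega-\omega'\|\le\theta^{-j}\) and the digits of \(\omega\) and \(\omega'\) agree on \([j+r,j+\Lambda r]\), then \(\|\omega-\omega'\|\le\theta^{-j-2r}\).
\end{lemma}

\begin{proof}
We prove the following statement, in which \(C_0\) is any fixed constant and \(r_0\) may depend on \(C_0\).
\begin{itemize}
\item[\((*)\)] Let \(r\ge r_0\), \(j\ge\Lambda r\) and \(|y|\le\theta^{-j}\). If \((z_i)\) is a recurrent integer sequence on \([j+r,j+\Lambda r+d]\) with \(|yu_i-z_i|\le C_0\), then \(|y|\le\theta^{-j-2r}\).
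\end{itemize}
The lemma is the case \(y=\omega-\omega'\), \(z_i=z_i(\omega)-z_i(\omega')\), for suitable real representatives.

Write \(z_{j+r+i}=\Tr(\beta\theta^i)\). By \eqref{eq:vdm}, \(|\beta_s|\le C\theta^r\) for all \(s\). Applying \eqref{eq:vdm} to \(yu_i-z_i\) at the index \(j+\Lambda r\), we get
\[
|\beta_2|\le|y\gamma_2\theta_2^{j+r}|+C|\theta_2|^{-(\Lambda-1)r}\le C\theta^r(|\theta_2|/\theta)^{\Lambda r}+C|\theta_2|^{-(\Lambda-1)r}.
\]
For large \(\Lambda\) this is at most \(C\theta^{-dr}\). The norm of \(\beta\) is then at most \(C\theta^{-r}\) in modulus. As \(\beta\) has bounded denominator, \(\beta=0\) once \(r_0\) is large. Hence \(|yu_{j+\Lambda r}|\le C_0\), which proves \((*)\).
\end{proof}

Let \(\Omega^*(l)\) be the set of \(\omega\) whose digits vanish on \([l,\Lambda l]\).

\begin{lemma}\label{lem:shadow}
For each \(l\ge r_0\) there is a finite set \(\mathcal A_l\subset\mathbb R\) with the following property. For every \(\omega\in\Omega^*(l)\), represented in \([0,1)\), there is \(\alpha\in\mathcal A_l\) such that
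\begin{enumerate}
\item \(|\omega-\alpha|\le\theta^{-2l}\);
\item if \(\theta^{-j-1}<|\omega-\alpha|\le\theta^{-j}\) and \(r_0\le r\le j/\Lambda\), then \(\omega\) has a nonzero digit in \([j+r,j+\Lambda r]\).
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence \(z_i(\omega)\) is recurrent on \([l,\Lambda l+d]\). Extend it to a recurrent integer sequence \(z^*_{l+i}=\Tr(\beta\theta^i)\), \(i\ge0\). There are finitely many possible \(\beta\) for each \(l\), and \(|\beta_s|\le C\theta^l\). Put \(\alpha=\beta/(\gamma\theta^l)\). By \eqref{eq:vdm},
\begin{equation}\label{eq:conj}
|\gamma_s\theta_s^l(\omega-\alpha_s)|\le C\min\bigl(1,|\theta_s|^{-(\Lambda-1)l}\bigr).
\end{equation}
The case \(s=1\) gives (1).

Suppose that \(|\theta_s|>1\), and consider
\[
\beta_s\gamma\theta^l-\beta\gamma_s\theta_s^l=\gamma\gamma_s\theta^l\theta_s^l(\alpha_s-\alpha).
\]
This number has degree at most \(d^2\) and bounded denominator, and all its conjugates are \(O(\theta^{2l})\). By \eqref{eq:conj} it is \(O(\theta^{2l}|\theta_s|^{-\Lambda l})\). Taking its norm shows that it vanishes, provided \(\Lambda\) and \(r_0\) are large. So \(\alpha_s=\alpha\) whenever \(|\theta_s|>1\). Consequently, for all \(i\ge l\),
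\[
|\alpha u_i-z_i^*|=\Bigl|\sum_{|\theta_s|\le1}\gamma_s\theta_s^i(\alpha-\alpha_s)\Bigr|\le C,
\]
by (1) and \eqref{eq:conj}, with \(C\) independent of \(l\) and \(\Lambda\).

In (2) we have \(j\ge2l\). If the digits of \(\omega\) vanished on \([j+r,j+\Lambda r]\), then \((*)\), with \(y=\omega-\alpha\) and \(z_i=z_i(\omega)-z_i^*\), would give \(|\omega-\alpha|\le\theta^{-j-2r}\). This is a contradiction.
\end{proof}

\subsection{Clusters of nonzero digits}

Let \(\cN_{I,L}(\omega)\) be the largest number of indices in \(I\), at mutual distances at least \(\sqrt L\), at which \(\omega\) has a nonzero digit. Frequencies of small energy have few such clusters on average.

\begin{lemma}\label{lem:branch}
There are \(C,c_*>0\) such that, for all large \(L\), all intervals of integers \(I\subset[\sqrt L,\infty)\) with \(|I|\le L^2\), and \(H=L^{c_*}\),
\[
\int_{\{\cE_I\le H\}}\cN_{I,L}\,d\sigma\le C .
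\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on \(H\ge1\); we choose \(c_*\) at the end. Let
\[
w_j(\omega)=\exp\bigl(-\cE_{[\min I,\,j)}(\omega)/H\bigr).
\]
These weights lie in \((0,1]\) and are nonincreasing in \(j\). Put \(R=(2\Lambda)^8\). For a power \(r\) of \(R\), an \emph{\(r\)-window} is an interval \([j,j+r)\subseteq I\) with \(r\mid j\). It is \emph{active} for \(\omega\) if it contains a nonzero digit of \(\omega\). Define
\[
S_r=\int\sum_{[j,j+r)\text{ active}}w_j\,d\sigma .
\]
If \(r\ge d\) and \([j,j+r)\) is active, then \(w_j\le CH(w_j-w_{j+2r})\) by \eqref{eq:digit}. Telescoping gives
\begin{equation}\label{eq:Supper}
S_r\le CH .
\end{equation}
We shall prove that
\begin{equation}\label{eq:growth}
S_{r/R}\ge(1+c)S_r-C\qquad(L^{1/4}\le r\le L^{1/2}).
\end{equation}

Fix such an \(r\). Let \(n_j(\omega)\le R\) be the number of active \((r/R)\)-windows inside the \(r\)-window \([j,j+r)\). Call \(j\) \emph{interior} if the two adjacent intervals are also \(r\)-windows. For interior \(j\), let
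\[
\cC_j=\{\omega:n_{j-r}(\omega)+n_j(\omega)+n_{j+r}(\omega)\ge4\}.
\]

\emph{Step 1: no two points outside \(\cC_j\) are at a distance in \((\theta^{-j-3r/2},\theta^{-j+r}]\).} Suppose that \(\theta^{-l-1}<\|x-x'\|\le\theta^{-l}\), where \(j-r\le l<j+3r/2\). Put \(s_i=(2\Lambda)^ir/R\) for \(0\le i\le6\). Then \(s_i\ge r_0\) and \(\Lambda s_i\le r/2\le l\). By Lemma~\ref{lem:sep}, each interval \([l+s_i,l+\Lambda s_i]\) contains a nonzero digit of \(x\) or of \(x'\). These seven intervals lie in \([j-r,j+2r)\) and are more than \(r/R\) apart. So \(x\) or \(x'\) belongs to \(\cC_j\).

\emph{Step 2: for interior \(j\),}
\begin{equation}\label{eq:key}
\int_{\{n_j\ge1\}}w_{j-r}\,d\sigma\le C\int_{\cC_j}w_{j-r}\,d\sigma+C\theta^{-r}.
\end{equation}
By Step 1, the complement of \(\cC_j\) splits into classes of diameter at most \(\theta^{-j-3r/2}\), which are more than \(\theta^{-j+r}\) apart. Consider the classes \(Q\) that contain a point \(\omega_Q\) with \(n_j(\omega_Q)\ge1\). The open balls \(B_Q\) of radius \(\frac12\theta^{-j+r}\) about these points are disjoint, and \(B_Q\setminus\cC_j=Q\).

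By \eqref{eq:digit}, there is \(i\in[j,j+r+d)\) with \(\|u_i\omega_Q\|\ge1/p_*\). For \(x\in Q\) we have \(\theta^i\|x-\omega_Q\|\le\theta^{d-r/2}\le1\). Lemma~\ref{lem:damp} gives
\[
\sigma(Q)\le2\rho_i(\omega_Q)\le C\int(P_i-P_{i+1})(x-\omega_Q)\,d\sigma(x).
\]
The integrand is at most \(C\theta^{-r}\) on \(Q\), at most \(1\) on \(B_Q\cap\cC_j\), and at most \(P_j(x-\omega_Q)\) outside \(B_Q\). The separation of the centres implies \(\sum_{Q:\,x\notin B_Q}P_j(x-\omega_Q)\le C\theta^{-2r}\) for every \(x\). Hence
\[
\sigma(Q)\le C\sigma(B_Q\cap\cC_j)+\epsilon_Q,\qquad\sum_Q\epsilon_Q\le C\theta^{-r}.
\]
On \(B_Q\), the energy in the definition of \(w_{j-r}\) varies by at most \(\sum_{i<j-r}|u_i|\theta^{-j+r}\le C\). So \(w_{j-r}\) is constant on \(B_Q\) up to a bounded factor. Multiplying by \(w_{j-r}(\omega_Q)\) and summing over \(Q\) proves \eqref{eq:key}.

\emph{Step 3: proof of \eqref{eq:growth}.} Since \(\sum_j(w_j-w_{j+r})\le1\),
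\[
S_{r/R}\ge\int\sum_jn_jw_{j+r}\,d\sigma\ge S_r+\int\sum_j(n_j-1)_+w_j\,d\sigma-R .
\]
On \(\cC_j\), one of \(n_{j-r},n_j,n_{j+r}\) is at least \(2\). Therefore
\[
3\sum_j(n_j-1)_+w_j\ge\sum_{j\text{ interior}}1_{\cC_j}w_{j+r}\ge\sum_{j\text{ interior}}1_{\cC_j}w_{j-r}-2 .
\]
We have \(w_j\le w_{j-r}\) and \(|I|\theta^{-r}\le1\), and at most two windows are not interior. So \eqref{eq:key} shows that the integral of the last sum is at least \(cS_r-C\). This proves \eqref{eq:growth}.

\emph{Step 4: conclusion.} Let \(r\) be the largest power of \(R\) not exceeding \(\sqrt L\). Iterate \eqref{eq:growth} down to the scale \(L^{1/4}\), and apply \eqref{eq:Supper} there. We obtain \(S_r\le C+CHL^{-c'}\) for some \(c'>0\). Take \(c_*=c'\). On \(\{\cE_I\le H\}\) the weights in \(S_r\) are at least \(e^{-1}\), and \(\cN_{I,L}\) exceeds the number of active \(r\)-windows by at most \(2\). The lemma follows.
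\end{proof}

Next we show that a gap is usually preceded by a long stretch of small energy. Put
\[
\Gamma(L)=\exp\bigl((\log L)^{2/3}\bigr).
\]

\begin{lemma}\label{lem:few}
Let \(L\) be large and \(k\ge L\). Put \(\Gamma=\Gamma(L)\) and \(k^-=\lceil\max(k-\Gamma^2L,\,k/\Gamma)\rceil\). There is a set \(\Omega'(k,L)\subseteq\Omega(k,L)\) such that
\[
\sigma\bigl(\Omega(k,L)\setminus\Omega'(k,L)\bigr)\le\frac1L,\qquad
\int_{\Omega'(k,L)}\cN_{[k^-,k+L],L}\,d\sigma\le C .
\]
In particular, among any \(n\) disjoint subintervals of \([k^-,k]\) of length at least \(\sqrt L\), there is one on which all digits vanish for every \(\omega\in\Omega'(k,L)\) outside a set of \(\sigma\)-measure \(C/n\).
\end{lemma}

\begin{proof}
\emph{Step 1: counting patterns.} Let \(r\ge r_0\), \(j\ge\Lambda r\), \(D\ge1\) and \(Y>0\). We claim that
\begin{equation}\label{eq:EK}
\sigma\bigl\{\omega:\ \omega\text{ has at most \(D\) nonzero digits in }[j+r,j+\Lambda r],\ \ \cE_{[j,j+2r)}(\omega)\ge Y\bigr\}\le(Cr)^De^{-cY}.
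\end{equation}
Divide \(\T\) into \(\lceil\theta^j\rceil\) equal arcs. Split the set in \eqref{eq:EK} according to the arc, and according to the digits on \([j+r,j+\Lambda r]\), for which there are at most \((Cr)^D\) possibilities. By Lemma~\ref{lem:sep}, each piece has diameter at most \(\theta^{-j-2r}\). If it contains \(\omega\), then by Lemma~\ref{lem:damp} its measure is at most
\[
2\rho_{j+2r}(\omega)\le2e^{-cY}\rho_j(\omega)\le Ce^{-cY}\rho_j(x),
\]
where \(x\) is the midpoint of the arc. The sum of \(\rho_j(x)\) over all midpoints is bounded. This proves \eqref{eq:EK}.

\emph{Step 2: moving to the left.} Define \(k_0=k\) and
\[
r_{(i)}=\Bigl\lfloor\frac{\min(k_i,\,k+L-k_i)}{2\Lambda}\Bigr\rfloor,\qquad k_{i+1}=k_i-r_{(i)},
\]
and stop at the first \(i=i_*\) with \(k_i\le k^-\). For \(i<i_*\) we have \(L/(4\Lambda\Gamma)\le r_{(i)}\le L^2\). The ratio \((k+L-k_i)/k_i\) starts at \(L/k\), grows by a factor at least \(1+1/(4\Lambda)\) at each step, and is at most \(2\Gamma^3L/k\) for \(i<i_*\). So \(i_*\le C\log\Gamma\).

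Every \(\omega\in\Omega(k,L)\) has at most \(D_0=1\) nonzero digits in \([k_0,k+L]\). Suppose that the points retained so far have at most \(D_i\) nonzero digits in \([k_i,k+L]\). Apply \eqref{eq:EK} with \(j=k_{i+1}\), \(r=r_{(i)}\), \(D=D_i\) and \(Y=C_1D_i\log L\), where \(C_1\) is a large constant. This is allowed because \(j\ge\Lambda r\) and \([j+r,j+\Lambda r]\subseteq[k_i,k+L]\). After discarding a set of measure at most \(L^{-2}\), we have
\[
\cE_{[k_{i+1},k_i+d)}\le C_1D_i\log L .
\]
By \eqref{eq:digit}, we may then take \(D_{i+1}=CD_i\log L\).

Let \(\Omega'(k,L)\) be the set that remains after \(i_*\) steps. We have discarded measure at most \(1/L\). On \(\Omega'(k,L)\),
\[
\cE_{[k^-,k)}\le(C\log L)^{C\log\Gamma}=L^{o(1)}.
\]
Since the digits vanish on \([k,k+L]\), Lemma~\ref{lem:branch} with \(I=[k^-,k)\) gives the integral bound. For the last assertion, note that at most \(2\cN_{[k^-,k+L],L}(\omega)\) of the \(n\) intervals contain a nonzero digit of \(\omega\).
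\end{proof}

\subsection{Proof of Proposition~\ref{prop:gaps}}

\emph{Step 1: doubling the gap.} Suppose that \(k\ge2\Gamma(L)L\). Then \([k-\Gamma(L)L,k]\) lies in \([k/2,k]\), and its integer points lie in \([k^-,k]\). It contains at least \(\Gamma(L)/4\) disjoint intervals of length \(2L\). By Lemma~\ref{lem:few}, there is \(k'\) with \(2L\le k'<k\) and
\[
\nu(\Omega(k,L))\le\nu(\Omega(k',2L))+C/\Gamma(L).
\]
We repeat this until the condition \(k\ge2\Gamma(L)L\) fails. The total error is at most \(\sum_{i\ge0}C/\Gamma(2^iL)\), which tends to zero as \(L\to\infty\). It therefore suffices to treat the case \(L\le k<2\Gamma(L)L\).

\emph{Step 2: reaching a gap of ratio \(\Lambda\).} In this case \(k^-=\lceil k/\Gamma\rceil\), where \(\Gamma=\Gamma(L)\). The interval \([k^-,k/\sqrt\Gamma]\) contains at least \(c\log\Gamma\) disjoint intervals of the form \([l,\Lambda l]\), each of length at least \(\sqrt L\). By Lemma~\ref{lem:few}, there is \(l\) with
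\begin{equation}\label{eq:descent}
k/\Gamma\le l\le k/\sqrt\Gamma,\qquad\sigma\bigl(\Omega'(k,L)\setminus\Omega^*(l)\bigr)\le C(\log L)^{-2/3}.
\end{equation}
Since \(l\ge\sqrt L\), it remains to prove that \(\nu(\Omega^*(l))\to0\) as \(l\to\infty\).

\emph{Step 3: descending to a bounded scale.} Fix a large \(l_*\), and let \(l_0>l_*\). Given \(l_i>l_*\), let \(l_{i+1}\) be the index supplied by \eqref{eq:descent} for \(k=L=l_i\). Stop at the first index \(s\) with \(l_s\le l_*\). Then \(l_s\ge\sqrt{l_*}\). Note that \(\Omega^*(l_i)\subseteq\Omega(l_i,l_i)\).

Let \(c_1>0\) be a small constant, chosen in Step 4. By Lemma~\ref{lem:few}, \eqref{eq:descent} and Markov's inequality, all \(\omega\in\Omega^*(l_i)\) outside a set of \(\sigma\)-measure \(C(\log l_i)^{-2/3}\) satisfy
\begin{equation}\label{eq:good}
\omega\in\Omega^*(l_{i+1})\qquad\text{and}\qquad\cN_{[l_{i+1},2l_i],\,l_i}(\omega)<c_1\log l_i .
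\end{equation}
The numbers \(y_i=\log l_i\) satisfy \(y_i-y_{i+1}\ge\frac12y_i^{2/3}\). Hence
\[
\sum_{i<s}y_i^{-2/3}\le2\sum_{i<s}(y_i-y_{i+1})y_i^{-4/3}\le2\int_{y_s}^\infty y^{-4/3}\,dy\le C(\log l_*)^{-1/3}.
\]
So \eqref{eq:good} holds for all \(i<s\) on all of \(\Omega^*(l_0)\) except a set of \(\sigma\)-measure \(C(\log l_*)^{-1/3}\).

\emph{Step 4: the remaining frequencies.} Let \(\omega\) satisfy \eqref{eq:good} for all \(i<s\), and let \(\alpha\in\mathcal A_{l_s}\) be given by Lemma~\ref{lem:shadow}. We claim that \(|\omega-\alpha|\le\theta^{-l_0}\).

Otherwise \(\theta^{-j-1}<|\omega-\alpha|\le\theta^{-j}\) for some \(j\in[2l_s,l_0)\). Choose \(i<s\) with \(l_{i+1}\le j\le l_i\). By Lemma~\ref{lem:shadow}(2), \(\omega\) has a nonzero digit in \([j+r,j+\Lambda r]\) for each
\[
r=(2\Lambda)^n\lceil\sqrt{l_i}\,\rceil\le j/\Lambda,\qquad n=0,1,\dots
\]
These intervals lie in \([l_{i+1},2l_i]\) and are at least \(\sqrt{l_i}\) apart. Since \(j\ge l_i^{3/4}\), there are at least \(c_1\log l_i\) of them, if \(c_1\) is small enough in terms of \(\Lambda\). This contradicts \eqref{eq:good} and proves the claim.

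Thus \(\omega\) lies within \(\theta^{-l_0}\) of the finite set \(\bigcup_{r_0\le l\le l_*}\mathcal A_l\). As \(\nu\) has no atoms,
\[
\limsup_{l_0\to\infty}\nu(\Omega^*(l_0))\le C(\log l_*)^{-1/3}.
\]
Letting \(l_*\to\infty\) completes the proof. \qed

\section{Construction of Exceptional Sets: Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\mathcal H\) be the orthogonal complement of the eigenfunctions. Let \(f\) be a local function of norm one, and let \(f_c\) be its projection onto \(\mathcal H\). The spectral measure \(\nu\) of \(f_c\) is the continuous part of \(\sigma_f\).

For \(\theta^j\le m<\theta^{j+1}\), put \(V_m=\{u_j,\dots,u_{j+d-1}\}\), as in Lemma~\ref{lem:u}. If \(\Delta_m(\omega)\le\delta\), the recurrence gives \(\|u_{j+i}\omega\|\le p_*^i\delta\) for all \(i\ge0\). By \eqref{eq:digit},
\[
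\{\Delta_m\le\delta\}\subseteq\Omega(j,L)\qquad\text{whenever }\delta<p_*^{-L-d-1}.
\]
Proposition~\ref{prop:gaps} therefore implies \eqref{eq:hyp}. By Proposition~\ref{prop:thin}, \(E_{f_c,f_c}(\tau)\) is thin for every \(\tau>0\).

The projections of local functions form a dense linear subspace of \(\mathcal H\), so Lemma~\ref{lem:diag} gives the required set \(J\). If \(T\) is weakly mixing, \(\mathcal H\) consists of all functions of mean zero. Then \(J\) is exceptional for \(\mathscr B\), and condition (b) of Theorem~\ref{thm:criterion} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (a), and let \(f\) be local, of mean zero and norm one. Let \(V_m=\{t_m\}\), where \(t_m\le3Km\) is an \(m\)-return time. If \(\|y\|\le1/(4Q)\), then \(|Q^{-1}\sum_{q<Q}e(qy)|^2\ge1/2\). Hence
\[
\sigma_f\{\|t_m\omega\|\le1/(4Q)\}\le2\Bigl\|\frac1Q\sum_{q<Q}U^{qt_m}f\Bigr\|_2^2,
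\]
and \eqref{eq:hyp} holds for \(\nu=\sigma_f\). Proposition~\ref{prop:thin} and Lemma~\ref{lem:diag} give (b) and the final assertion.

Assume (b), and let \(f=1_A-\mu(A)\). For every \(\tau>0\), thinness with \(M=m\) and \(N=2Qm\) gives
\[
\Bigl\|\frac1Q\sum_{q<Q}U^{qm}f\Bigr\|_2^2\le\tau+\frac{\#\{|q|<Q:qm\in E_{f,f}(\tau)\}}Q\le\tau+\frac{(3+\log_2Q)^{C(\tau)}}Q .
\]
This is uniform in \(m\). Condition (a) follows by linearity and approximation.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:rigid}
There is \(c_0>0\) with the following property. If \(B\) depends only on the coordinates in \([0,n)\), if \(Kn\le m\), and if \(t\le3Km\) is an \(m\)-return time, then \(\mu(B\cap T^{-t}B)\ge c_0\mu(B)\).
\end{lemma}

\begin{proof}
It suffices to treat \(B=[v]\) with \(|v|=n\). Let \(W\) be a word of length \(t+3m\) as in the definition of a return time. By (L1), \(v\) occurs at least \(m/(Kn)\) times within the first \(3m\) letters of \(W\). For each such position \(p\) we have \(T^p[W]\subseteq B\cap T^{-t}B\). By (L2), no point belongs to more than \(K+1\) of these sets. Since \(\mu[W]\ge c/m\), we get \(\mu(B\cap T^{-t}B)\ge c/n\ge(c/K)\mu(B)\).
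\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix an integer \(s>t\) and a cylinder \(A=[v]\) with \(0<\mu(A)\le c_0^s/2\). Let \(m_i=(12K^2)^i\), and choose an \(m_i\)-return time \(t_i\in[3m_i/K,3Km_i]\). For all \(i\) beyond some \(i_0\),
\[
\sum_{i'<i}t_{i'}<t_i\qquad\text{and}\qquad K\Bigl(|v|+\sum_{i'<i}t_{i'}\Bigr)\le m_i .
\]
Let \(n=t_{i_1}+\dots+t_{i_s}\) with \(i_0<i_1<\dots<i_s\). Apply Lemma~\ref{lem:rigid} successively to \(B=A\cap T^{-n'}A\), where \(n'\) runs through the initial partial sums of \(n\), starting from \(0\). This gives
\[
\mu(A\cap T^{-n}A)\ge c_0^s\mu(A)\ge2\mu(A)^2 .
\]
So every exceptional set for \((A,A)\) contains all but finitely many of these sums. The sums are distinct, and for large \(N\) at least \(c(\log N)^s\) of them lie in \([0,N]\).
\end{proof}

\section{Applications and Related Problems}\label{sec:appl}

\subsection{Tight maps and interval exchanges}

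Hypothesis \eqref{eq:hyp} is immediate when return times have a bounded combination that does not depend on the scale.

\begin{lemma}\label{lem:const}
Let \(X\) be an infinite linearly recurrent subshift. Suppose that a fixed integer \(v\ne0\) lies in \(\cR_\kappa(m)\) for all \(m\), and that \(T^v\) is ergodic. Then the conditions of Theorem~\ref{thm:criterion} hold.
\end{lemma}

\begin{proof}
Take \(V_m=\{v\}\). For \(f\) of mean zero, \(\sigma_f\{\|v\omega\|\le\delta\}\) decreases to \(\sigma_f\{\|v\omega\|=0\}=0\) as \(\delta\to0\). Apply Proposition~\ref{prop:thin} and Lemma~\ref{lem:diag}.
\end{proof}

This covers some substitutions with a Pisot eigenvalue. For example, the substitution \(0\mapsto001\), \(1\mapsto11100\) of \cite{DK} has \(\theta=4\) and satisfies \(2|\zeta^j(0)|-|\zeta^j(1)|=1\) for all \(j\). Both lengths are return times, because \(00\) and \(11\) occur.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
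(1) Let the spacer sequence be \((s_0,\dots,s_{q-2},0)\). If \(s_0=\dots=s_{q-2}\), the return time to the base of each tower is constant, and \(T\) is not weakly mixing. So \(s_i\ne s_{i'}\) for some \(i,i'\le q-2\). In this case \(T\) is isomorphic to the infinite subshift generated by the words
\[
W_0=0,\qquad W_{k+1}=W_k1^{s_0}W_k1^{s_1}\cdots1^{s_{q-2}}W_k ;
\]
see \cite{Fer}. Every word of length at most \(|W_k|\) occurs in some \(W_k1^{s_j}W_k\), hence in \(W_{k+1}\). The latter occurs with gaps at most \(|W_{k+1}|+\max_js_j\). So the subshift is linearly recurrent.

Given \(m\), take the least \(k\) with \(|W_k|\ge3m\). Then \(|W_k|+s_i\) and \(|W_k|+s_{i'}\) are \(m\)-return times of size \(O(m)\). Apply Lemma~\ref{lem:const} with \(v=s_i-s_{i'}\).

(2) We identify the exchange with its natural coding, whose cylinders are intervals. Rauzy induction produces intervals \([0,y)\) with \(y\to0\), each at least half as long as the previous one. We use the following property of type W permutations, due to Veech \cite[Sections 2 and 5]{Veech}: at every stage of the induction, some combination of the first return times to \([0,y)\), with coefficients in \(\{-1,0,1\}\), equals \(1\).

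Given \(m\), take the first stage at which \([0,y)\) lies in the cylinder of the first \(3m\) symbols of the point \(0\). The first return times to \([0,y)\) are then \(m\)-return times, and \(y\ge1/(6Km)\). Hence \([0,y)\) contains the cylinder of the first \(6K^2m\) symbols of \(0\). By (L1), the return times are at most \(6K^3m\). Apply Lemma~\ref{lem:const} with \(v=1\).
\end{proof}

\subsection{Ergodic averages along sparse sequences}

A thin set has few points in every interval, wherever the interval lies. This gives a mean ergodic theorem that needs no arithmetic information about the times.

\begin{corollary}
Let \(T\) satisfy the conditions of Theorem~\ref{thm:criterion}. Let \(n_1<n_2<\cdots\) be positive integers with \(\log\log n_k=o(\log k)\). Then \(N^{-1}\sum_{k\le N}U^{n_k}f\to\int f\,d\mu\) in \(L^2(\mu)\) for every \(f\in L^2(\mu)\).
\end{corollary}

\begin{proof}
Let \(f\) have mean zero and norm one. Since \(E_{f,f}(\tau)\) is thin, the squared norm of the average is at most \(\tau+(3+\log_2n_N)^{C(\tau)}/N\). The second term tends to zero.
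\end{proof}

\subsection{Additional Questions}

\begin{enumerate}
\item Which weakly mixing primitive substitutions with a Pisot or Salem eigenvalue are uniformly totally ergodic? Sections~\ref{sec:thin} and~\ref{sec:LR} and Lemma~\ref{lem:damp} apply to them, but the proof of Lemma~\ref{lem:sep} does not. By Theorem~\ref{thm:criterion}, this is the only missing step towards \eqref{eq:bound}.
\item For fixed \(f\) and \(\tau\), we have shown that \(|E_{f,f}(\tau)\cap[0,n]|\le(\log n)^{C(\tau)}\) for large \(n\). In the setting of Theorem~\ref{thm:main}, what is the best \(C(\tau)\) for local \(f\) as \(\tau\to0\)?
\item What is the analogue of Theorem~\ref{thm:criterion} for tilings of \(\mathbb R^d\)? The proof of Lemma~\ref{lem:FW} is one-dimensional, since it covers an orbit by the translates of long intervals under a single period.
\end{enumerate}

\end{document}
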